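\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Canonical divisors and Frobenius lengths]
{Canonical divisors and Frobenius lengths of varieties over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\red}{{\operatorname{red}}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ok}{\overline{k}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
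\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $X$ be a proper normal variety over a field of characteristic $p>0$ and let $Y$ be the normalisation of its reduced geometric base change. Tanaka bounded the difference between their canonical divisors from below, linearly in two invariants $\ell\le\gamma$ of $X$. We prove that this difference has degree at least $p^{\ell}-1+(p-1)(\gamma-\ell)$, without assuming that $X$ is geometrically reduced. The bound is optimal in every characteristic and dimension, for all $\ell$ and $\gamma$. A stronger, divisorial form of the bound holds for curves and for geometrically reduced varieties, and we show that it fails in general in every dimension at least two. We give applications to curves and to del Pezzo surfaces.
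\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The generic fibre of a fibration between smooth varieties is regular. In positive characteristic, it may nevertheless become non-normal, or even non-reduced, over the algebraic closure of its base field. The usual way to control this is to compare its canonical divisor with that of the normalised geometric fibre. The aim of this article is to make the comparison optimal.

Throughout the introduction, $k$ is a field of characteristic $p>0$ and $X$ is a proper normal variety over $k$ with $H^0(X,\MO_X)=k$. We set $Y:=(X\times_k\ok)^N_{\red}$ and write $f:Y\to X$ for the induced morphism. Tanaka \cite{Tan21} attached the following integers to $X$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\gamma(X/k)$ is the largest number of normality-destroying steps in a sequence of normalised purely inseparable base changes (see Notation \ref{n-main}).
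\item $\ell_F(X/k)$ is the least $e$ such that $(X\times_k k^{1/p^e})^N_{\red}$ is geometrically normal over $k^{1/p^e}$.
\item $m_F(X/k)$ is the least $e$ such that $(X\times_k k^{1/p^e})_{\red}$ is geometrically reduced over $k^{1/p^e}$.
\item $p^{\epsilon(X/k)}$ is the length of the generic local ring of $X\times_k k^{1/p^\infty}$.
\end{enumerate}
They satisfy $m_F\le\ell_F\le\gamma$. Refining results of \cite{Tat52}, \cite{Tan18} and \cite{PW22}, Tanaka proved that $f^*K_X-K_Y$ is linearly equivalent to $p-1$ times a sum of $\gamma(X/k)$ nonzero effective divisors \cite[Theorems 1.1 and 4.4]{Tan21}. Our main theorem says that $\ell_F(X/k)$ of these divisors grow exponentially.

\begin{thm}[cf. Theorem \ref{t-local}]\label{i-main}
Assume that $X$ is not geometrically normal. Set $\ell:=\ell_F(X/k)$ and $\gamma:=\gamma(X/k)$. Then there exist a smooth closed point $P$ of $Y$ and nonzero effective Weil divisors $C_1,\dots,C_\gamma$ on $Y$ such that
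\[
K_Y+(p-1)\sum_{i=1}^{\gamma}C_i\sim f^*K_X
\]
and
\[
\mult_P C_i\ge p^{i-1}\qquad\text{for } 1\le i\le\ell .
\]
\end{thm}

In terms of degrees, Tanaka's theorem gives the lower bound $(p-1)\gamma$. Theorem \ref{i-main} replaces it by the best possible function of $p$, $\ell$ and $\gamma$.

\begin{thm}\label{i-degree}
\begin{enumerate}
\item In the situation of Theorem \ref{i-main}, set $n:=\dim X$ and let $H$ be an ample globally generated Cartier divisor on $Y$. Then
\[
(f^*K_X-K_Y)\cdot H^{n-1}\ \ge\ p^{\ell}-1+(p-1)(\gamma-\ell).
\]
\item For every prime $p$ and all integers $n\ge1$ and $\gamma\ge\ell\ge1$, equality holds for some regular projective variety $X$ with these invariants (Proposition \ref{p-Fermat}).
\end{enumerate}
\end{thm}

Theorem \ref{i-main} gives an effective divisor in the class $f^*K_X-K_Y$ with multiplicity at least $p^\ell-1$ at a point. One would like to have this multiplicity along a prime divisor. The next theorem shows that this is possible in two important cases, and that otherwise it can fail completely.

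\begin{thm}\label{i-divisor}
\begin{enumerate}
\item In Theorem \ref{i-main}, assume that $X$ is geometrically reduced or a curve. Then the $C_i$ can be chosen so that $C_i\ge p^{i-1}D$ for $1\le i\le\ell$ and some prime divisor $D$. In particular,
\[
K_Y+(p^\ell-1)D+(p-1)E\sim f^*K_X
\]
for some effective Weil divisor $E$.
\item For every prime $p$ and all integers $n\ge2$ and $\ell\ge1$, there is a regular projective variety $X$ of dimension $n$ with $\ell_F(X/k)=\ell$ such that $Y$ is smooth and every member of $|f^*K_X-K_Y|$ has all its coefficients at most $p-1$ (Theorem \ref{t-counter}).
\end{enumerate}
\end{thm}

\subsection{Applications}

For curves, we sharpen the genus change formula and its consequence in \cite[Theorem 10.1, Corollary 10.2]{Tan21}.

\begin{cor}\label{i-genus}
Assume that $X$ is a non-smooth curve. Let $g_X$ and $g_Y$ be the genera of $X$ and $Y$, and set $\ell:=\ell_F(X/k)$ and $\gamma:=\gamma(X/k)$.
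\begin{enumerate}
\item We have
\[
\frac{2g_X-2}{p^{\epsilon(X/k)}}\ \ge\ 2g_Y-2+(p^\ell-1)+(p-1)(\gamma-\ell).
\]
\item For $q:=p^{m_F(X/k)}$, we have $g_X\ge(q-1)(q-2)/2$.
\item If $g_X\ge1$, then $p^\ell\le 2g_X+1$.
\end{enumerate}
\end{cor}

The bounds (1) and (2) are sharp in every characteristic, and (3) is sharp for odd $p$. By (3), the two cases with $\ell_F=2$ in the table of \cite[Proposition 9.11]{Tan21} for genus one do not occur (compare the classification in \cite{Sch22}).

For canonical del Pezzo surfaces of characteristic two, Bernasconi and Tanaka proved that $\ell_F\le2$ and that numerically trivial line bundles are $4$-torsion \cite[Section 3, Theorem 4.1]{BT22}. We improve both bounds.

\begin{cor}\label{i-dP}
Assume that $X$ is a surface and that $-K_X$ is an ample Cartier divisor. Then $\ell_F(X/k)\le1$. If moreover $X$ has canonical singularities, then $pN\sim0$ for every numerically trivial Cartier divisor $N$ on $X$.
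\end{cor}

\subsection{Related results}

For a geometrically integral curve, St\"ohr proved that the genus drop caused by a Frobenius base change is at least $p$ times the next one \cite[Proposition 3.5]{Sto88} (see also \cite{HS25}). Nagamachi and Takamatsu extended this to geometrically integral discrete valuation rings \cite{NT21}. Thus, when $X$ is geometrically reduced, the term $p^\ell-1$ taken alone is essentially due to them. What is new here is the geometrically non-reduced case, where the analogue of St\"ohr's inequality is false (Remark \ref{r-Stohr}), and the simultaneous control of $\gamma$.

For a base change of height one, Ji and Waldron \cite{JW21} constructed a canonical linear system whose fixed and movable parts detect non-normality and non-reducedness. The divisors $C_1,\dots,C_\ell$ are members of such linear systems, and we obtain them by taking exterior products, as in \cite{JW21} and \cite[Section 2]{CWZ26}. To find singular members, we compare an extension $L\subset M$ with $L^{1/q}\subset M^{1/q}$. The $q$-th power map turns a differential vanishing at a point into one vanishing to order $q$. The difficulty is that the latter could be identically zero. We exclude this by means of a Lie algebra of derivations, similar to the one behind the essential part of a base change in \cite{JW21}.

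\section{Preliminaries}

This section fixes the notation, recalls what we need from \cite{Tan21}, and introduces a local version of $\ell_F$.

\subsection{Notation}

\begin{enumerate}
\item We follow the conventions of \cite{Tan21}. In particular, varieties are integral, $(-)^N$ denotes normalisation, and Weil divisors are pulled back by restricting to the regular locus.
\item An open subset is \emph{big} if its complement has codimension at least two.
\item A field extension $L\subset M$ has \emph{height one} if $M^p\subset L$.
\item For a point $P$ and $q=p^e$, the ideal $\m_P^{[q]}\subset\m_P^q$ is generated by the $q$-th powers of the elements of $\m_P$.
\end{enumerate}

\begin{nota}\label{n-main}
Let $k$ be a separably closed field of characteristic $p>0$. Let $X$ be a proper normal variety over $k$ with $H^0(X,\MO_X)=k$, and set $K:=K(X)$. For a field $k\subset L\subset\ok$, set
\[
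X[L]:=(X\times_kL)^N_{\red},\qquad Y:=X[\ok].
\]
Then $X[L]$ is the normalisation of $X$ in the composite field $KL$ \cite[Proposition 2.3]{Tan21}. The morphisms $f_L:Y\to X[L]$ are homeomorphisms. We use them to identify the underlying spaces, so that $\MO_{X[L]}=\MO_Y\cap KL$.

We call $L$ \emph{admissible} if it is algebraically closed in $KL$. We call $L\subset M$ \emph{cartesian} if $X[M]\to X[L]\times_LM$ is an isomorphism. By definition, $\gamma(X/k)$ is the largest number of non-cartesian links in a chain of admissible fields starting at $k$ \cite[Definition 4.1]{Tan21}. Finally, set
\[
\Delta_{M/L}:=f_L^*K_{X[L]}-f_M^*K_{X[M]}.
\]
This divisor class is additive in towers, and it is trivial if $L\subset M$ is cartesian.
\end{nota}

\begin{thm}[{\cite[Lemma 3.5, Theorems 3.13 and 3.16]{Tan21}}]\label{t-Tanaka}
Let $L\subset M$ be admissible fields.
\begin{enumerate}
\item There is a chain $L=L_0\subset\dots\subset L_N\subset M$ of admissible fields such that each $L_{j-1}\subset L_j$ is finite of height one and $L_N\subset M$ is cartesian.
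\item If $L\subset M$ is not cartesian, then $\Delta_{M/L}\sim(p-1)C$ for some nonzero effective Weil divisor $C$ on $Y$.
\end{enumerate}
\end{thm}

\subsection{Extensions of height one}

The following formula is well known for varieties over perfect fields (cf. \cite[Proposition 2.10]{PW22}). We include a proof that works over any field.

\begin{lem}\label{l-height-one}
In Notation \ref{n-main}, let $L\subset M$ be finite of height one, and set $[KM:KL]=p^r$. Over a big open subset, $\Omega:=\Omega_{X[M]/X[L]}$ is locally free of rank $r$, and $\Delta_{M/L}$ is the class of $f_M^*(\det\Omega)^{\otimes(p-1)}$.
\end{lem}

\begin{proof}
At a point of codimension one, we have a finite extension $A\subset B$ of discrete valuation rings with $B^p\subset A$. Its ramification index is $1$ or $p$. Lift a $p$-basis of the residue field extension, and add a uniformiser of $B$ if the index is $p$. Nakayama's lemma and a count of ranks give
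\[
B=A[x_1,\dots,x_r]/(x_1^p-a_1,\dots,x_r^p-a_r).
\]
Hence $X[M]\to X[L]$ is locally of this form over a big open subset, and there $dx_1,\dots,dx_r$ is a basis of $\Omega$.

Set $\omega:=\Hom_A(B,A)$ and let $I\subset B\otimes_AB$ be the ideal of the diagonal. The isomorphism $B\otimes_AB\simeq\Hom_A(\omega,B)$ identifies the annihilator of $I$ with $\Hom_B(\omega,B)=\omega^{-1}$. On the other hand,
\[
B\otimes_AB=B[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p),\qquad t_i:=x_i\otimes1-1\otimes x_i,
\]
so this annihilator is freely generated by $(t_1\cdots t_r)^{p-1}$. A change of the $x_i$ with Jacobian matrix $J$ multiplies the generator by $(\det J)^{p-1}$, as one checks on diagonal and elementary matrices. Thus $\omega^{-1}\simeq(\det\Omega)^{\otimes(p-1)}$, and the assertion follows from duality for finite morphisms.
\end{proof}

\subsection{Local Frobenius lengths}

\begin{dfn}
In Notation \ref{n-main}, let $\xi\in Y$ be a point of codimension at most one. We define
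\[
\lambda_\xi(L):=\min\{e\ge0\mid X[L^{1/p^e}]\text{ is smooth over }L^{1/p^e}\text{ at }\xi\}.
\]
\end{dfn}

\begin{lem}\label{l-lambda}
The numbers $\lambda_\xi(L)$ are finite, and the following hold.
\begin{enumerate}
\item $\ell_F(X/k)$ is the maximum of $\lambda_\xi(k)$ over the points $\xi$ of codimension one, and $m_F(X/k)=\lambda_\eta(k)$ for the generic point $\eta$.
\item If $L\subset M$, then $\lambda_\xi(M)\le\lambda_\xi(L)$. If $L\subset M$ has height one, then also $\lambda_\xi(L)\le\lambda_\xi(M)+1$.
\item If $L\subset M$ is cartesian, then $\lambda_\xi(L)=\lambda_\xi(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Serre's criterion, a normal variety is geometrically normal if and only if it is smooth in codimension one. It is geometrically reduced if and only if it is generically smooth. This gives (1).

If $X[L]$ is smooth over $L$ on an open subset, then $X[M]=X[L]\times_LM$ on that subset, and so $X[M]$ is smooth over $M$ there. Applying this to $L^{1/p^e}\subset M^{1/p^e}$, and in the case of height one also to $M^{1/p^e}\subset L^{1/p^{e+1}}$, we get (2). Finiteness follows from (1) and (2).

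For (3), fix $q=p^e$ and set $A:=\MO_{X[L],\xi}$. The $q$-th power map identifies the $L^{1/q}$-algebra $\MO_{X[L^{1/q}],\xi}$ with the $L$-algebra $A\cap K^qL$, and similarly for $M$. By assumption, $\MO_{X[M],\xi}=A\otimes_LM$ and $KM=KL\otimes_LM$. In particular $K^qM=K^qL\otimes_LM$, and hence
\[
\MO_{X[M],\xi}\cap K^qM=(A\cap K^qL)\otimes_LM.
\]
Since smoothness is unaffected by extending the base field, (3) follows.
\end{proof}

\section{Canonical divisors and Frobenius lengths}

In Subsection \ref{ss-key}, we show that a base change of height one which lowers $\lambda_\xi$ produces a very singular divisor. In Subsection \ref{ss-main}, we apply this along a chain that computes $\gamma(X/k)$.

\subsection{Base changes that lower the local length}\label{ss-key}

\begin{prop}\label{p-key}
In Notation \ref{n-main}, let $L\subset M$ be finite of height one, with $L$ admissible. Let $\xi\in Y$ be a point of codimension at most one such that $\lambda_\xi(L)=e+1$ and $\lambda_\xi(M)=e$. Set $q:=p^e$. Then, for a general closed point $P$ of $\overline{\{\xi\}}$, there is an effective Weil divisor $C$ on $Y$ such that
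\begin{enumerate}
\item $(p-1)C\sim\Delta_{M/L}$, and
\item a local equation of $C$ at $P$ belongs to $\m_P^{[q]}$.
\end{enumerate}
If $X$ is geometrically reduced, then $C$ can be chosen independently of $P$.
\end{prop}

\begin{proof}
Set $\wt L:=L^{1/q}$ and $\wt M:=M^{1/q}$. Let $Y^\circ\subset Y$ be a smooth big open subset over which Lemma \ref{l-height-one} applies to both $L\subset M$ and $\wt L\subset\wt M$. Note that $\xi\in Y^\circ$. Let $\ME$ and $\wt\ME$ be the pullbacks to $Y^\circ$ of $\Omega_{X[M]/X[L]}$ and $\Omega_{X[\wt M]/X[\wt L]}$. Set
\[
V:=\Omega_{M/L}\otimes_M\ok,\qquad \wt V:=\Omega_{\wt M/\wt L}\otimes_{\wt M}\ok .
\]
The natural maps
\[
\sigma:V\otimes_{\ok}\MO_{Y^\circ}\to\ME,\qquad
\wt\sigma:\wt V\otimes_{\ok}\MO_{Y^\circ}\to\wt\ME
\]
are generically surjective, because $M$ generates $KM$ over $KL$ and $\wt M$ generates $K\wt M$ over $K\wt L$. We proceed in four steps.

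\begin{step}\label{s1}
There is an element $c\in\wt M\setminus\wt L$ with the following property. If $\mu:\wt V\to\ok$ is a linear form such that $\mu\otimes1:\wt V\otimes\MO_{Y,\xi}\to\MO_{Y,\xi}$ factors through $\wt\sigma_\xi$, then $\mu(dc)=0$.
\end{step}

Set $A:=\MO_{X[\wt L],\xi}$, $B:=\MO_{X[\wt M],\xi}$ and $T:=\Der_{\wt L}(\wt M)$. By assumption, $X[\wt M]$ is smooth over $\wt M$ at $\xi$, whereas $X[\wt L]$ is not smooth over $\wt L$ at $\xi$. Restriction of derivations gives an injection
\[
\rho:\Der_A(B)\to T\otimes_{\wt M}B .
\]
Let $\h\subset T$ consist of the derivations that extend to $A$-derivations of $B$, so that the sequence
\begin{equation}\label{e-h}
0\to\h\to T\to\Coker\rho
\end{equation}
of $\wt M$-vector spaces is exact. The subspace $\h$ is closed under Lie brackets and $p$-th powers.

Suppose that $\h=T$. Then $\rho$ is bijective. Since $\Omega_{B/A}$ is free, it has the basis $dc_1,\dots,dc_d$, where $c_1,\dots,c_d$ is a $p$-basis of $\wt M$ over $\wt L$. Thus $B$ is finite and unramified over $A[c_1,\dots,c_d]$. As $B^p\subset A$, Nakayama's lemma gives $B=A[c_1,\dots,c_d]$. By Lemma \ref{l-height-one}, $B$ has rank $p^d$ over $A$, and therefore $B=A\otimes_{\wt L}\wt M$. Hence $X[\wt L]$ is smooth at $\xi$, a contradiction.

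So $\h\ne T$. By Jacobson's correspondence \cite[Chapter IV, \S8]{Jac64}, every subspace of $T$ closed under Lie brackets and $p$-th powers equals $\Der_{L'}(\wt M)$ for an intermediate field $L'$. Hence $\h$ annihilates some $c\in\wt M\setminus\wt L$.

Since $X[\wt M]$ is smooth at $\xi$, we have $\MO_{Y,\xi}=B\otimes_{\wt M}\ok$. Thus $\rho\otimes_{\wt M}\ok$ is the dual of $\wt\sigma_\xi$. A form $\mu\in T\otimes_{\wt M}\ok$ as in the statement therefore maps to zero in $(\Coker\rho)\otimes_{\wt M}\ok$. By (\ref{e-h}), it lies in $\h\otimes_{\wt M}\ok$, so $\mu(dc)=0$.

\begin{step}\label{s2}
There is an additive map $\Phi:\wt\ME\to\ME$ such that
\begin{enumerate}
\item[(a)] $\Phi(g\omega)=g^q\Phi(\omega)$ for local sections $g$ of $\MO_{Y^\circ}$ and $\omega$ of $\wt\ME$,
\item[(b)] $\Phi(\wt\sigma(\wt V))\subset\sigma(V)$, and
\item[(c)] $\Phi(\wt\sigma(dc))\ne0$.
\end{enumerate}
\end{step}

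The $q$-th power map of $\MO_Y$ sends $\MO_{X[\wt M]}$ into $\MO_{X[M]}$ and $\MO_{X[\wt L]}$ into $\MO_{X[L]}$. By functoriality of differentials, it induces a map
\[
\Phi(g\,dx):=g^q\,d(x^q)\qquad(g\in\MO_{Y^\circ},\ x\in\MO_{X[\wt M]}).
\]
Here $x^q$ is regarded as a section of $\MO_{X[M]}$, where it need not be a $p$-th power. Properties (a) and (b) are clear. We have $c^q\in M\setminus L$, and so $c^q\notin KL$ because $L$ is admissible. As $KL\subset KM$ has height one, the kernel of $d:KM\to\Omega_{KM/KL}$ is $KL$. This gives (c).

\begin{step}\label{s3}
For a general closed point $P$ of $\overline{\{\xi\}}$, there is a nonzero section $s\in\sigma(V)$ whose germ at $P$ lies in $\m_P^{[q]}\ME_P$.
\end{step}

Consider the $\ok$-subspace
\[
U:=\{v\in\wt V\mid\Phi(\wt\sigma(v))=0\}.
\]
Let $\MG$ be the quotient of $\wt\ME$ by the saturation of the subsheaf generated by $\wt\sigma(U)$. After shrinking $Y^\circ$ to a smaller big open subset, we may assume that $\MG$ is locally free. By (a) and since $\ME$ is torsion free, $\Phi$ factors through $\MG$. Moreover, $\wt\sigma$ induces a generically surjective map
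\[
\tau:(\wt V/U)\otimes_{\ok}\MO_{Y^\circ}\to\MG .
\]

By (c), there is a linear form $\mu$ on $\wt V/U$ with $\mu(dc)\ne0$. If $\tau_\xi$ were bijective, then $\mu\otimes1$ would factor through $\wt\sigma_\xi$, contrary to Step \ref{s1}. So $\tau_\xi$ is not bijective. Since $\rank\MG\le\dim\wt V/U$, the map induced by $\tau$ on the fibres at $\xi$ is not injective. The same then holds at every point of $\overline{\{\xi\}}\cap Y^\circ$.

For a closed point $P$ of this set, we thus find $v\in\wt V\setminus U$ with $\tau(v)\in\m_P\MG_P$. Set $s:=\Phi(\wt\sigma(v))$. It is nonzero because $v\notin U$. It lies in $\sigma(V)$ by (b), and its germ lies in $\m_P^{[q]}\ME_P$ by (a).

\begin{step}
The proposition holds.
\end{step}

Set $r:=\rank\ME$. As $\sigma$ is generically surjective, there are $s_2,\dots,s_r\in\sigma(V)$ such that $s\wedge s_2\wedge\dots\wedge s_r$ is a nonzero section of $\det\ME$. Let $C$ be the closure in $Y$ of its divisor of zeros. Then (1) holds by Lemma \ref{l-height-one}, and (2) holds by Step \ref{s3}.

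If $X$ is geometrically reduced, then $KM=KL\otimes_LM$, so that $r=\dim V$. In this case $C$ is the divisor of $\det\sigma$, whichever point $P$ we take.
\end{proof}

\subsection{The main theorem}\label{ss-main}

\begin{thm}\label{t-local}
In Notation \ref{n-main}, set $\gamma:=\gamma(X/k)$. Let $\xi\in Y$ be a point of codimension at most one and let $P$ be a general closed point of $\overline{\{\xi\}}$. Then there exist nonzero effective Weil divisors $C_1,\dots,C_\gamma$ on $Y$ such that
\begin{enumerate}
\item $(p-1)\sum_{i=1}^{\gamma}C_i\sim\Delta_{\ok/k}$, and
\item for $1\le i\le\lambda_\xi(k)$, a local equation of $C_i$ at $P$ belongs to $\m_P^{[p^{i-1}]}$.
\end{enumerate}
If $X$ is geometrically reduced, then the $C_i$ can be chosen independently of $P$.
\end{thm}

\begin{proof}
Take a chain of admissible fields with $\gamma$ non-cartesian links, append $\ok$, and refine every link by Theorem \ref{t-Tanaka}(1). We obtain a chain of admissible fields
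\[
k=L_0\subset L_1\subset\dots\subset L_N=\ok
\]
in which each link is cartesian or finite of height one. A composite of cartesian links is cartesian, so at least $\gamma$ links are non-cartesian. By the definition of $\gamma$, exactly $\gamma$ are. The class $\Delta_{\ok/k}$ is the sum of the classes $\Delta_{L_j/L_{j-1}}$ over these $\gamma$ links.

Along the chain, $\lambda_\xi(L_j)$ decreases from $\lambda_\xi(k)$ to $\lambda_\xi(\ok)=0$. By Lemma \ref{l-lambda}, it is constant on cartesian links and drops by at most one on the others. Hence, for each $1\le i\le\lambda_\xi(k)$, there is exactly one link at which it drops from $i$ to $i-1$, and this link is not cartesian. Let $C_i$ be the divisor that Proposition \ref{p-key} provides for this link. It is nonzero, since it passes through $P$. For the remaining non-cartesian links, take the divisors given by Theorem \ref{t-Tanaka}(2).
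\end{proof}

\begin{proof}[Proof of Theorem \ref{i-main} and Theorem \ref{i-divisor}(1)]
Replacing $k$ by its separable closure changes neither $Y$, $f^*K_X$ nor $\ell_F$, and it does not decrease $\gamma$ \cite[Propositions 4.5 and 5.4]{Tan21}. If $\gamma$ increases, we add the surplus divisors to $C_\gamma$. So we may assume that $k$ is separably closed.

By Lemma \ref{l-lambda}(1), there is a prime divisor $D$ whose generic point $\xi$ satisfies $\lambda_\xi(k)=\ell$. Theorem \ref{i-main} follows from Theorem \ref{t-local} for this $\xi$.

If $X$ is a curve, then $D=P$, and so $C_i\ge p^{i-1}D$ for $i\le\ell$. If $X$ is geometrically reduced, then one and the same divisor $C_i$ has multiplicity at least $p^{i-1}$ at all general points of $D$, and again $C_i\ge p^{i-1}D$. Finally, $(p-1)\sum_{i=1}^\ell p^{i-1}=p^\ell-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i-degree}(1)]
The morphism defined by $|H|$ is finite, so the members of $|H|$ through $P$ have a finite base locus. Hence $n-1$ general such members meet $C_i$ in a finite set, and $C_i\cdot H^{n-1}\ge\mult_PC_i$. Thus $C_i\cdot H^{n-1}\ge p^{i-1}$ for $i\le\ell$. For $i>\ell$, ampleness gives $C_i\cdot H^{n-1}\ge1$. We conclude by summing over $i$.
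\end{proof}

\begin{rem}
Taking $\xi$ to be the generic point in Theorem \ref{t-local}, we see that $f^*K_X-K_Y$ is linearly equivalent to an effective divisor with multiplicity at least $p^{m_F(X/k)}-1$ at any given general point of $Y$.
\end{rem}

\begin{rem}
In the two cases of Theorem \ref{i-divisor}(1), the inequality of Theorem \ref{i-degree}(1) holds for every ample Cartier divisor $H$. We do not know whether global generation can be dropped in the remaining cases.
\end{rem}

\section{Examples}

Subsection \ref{ss-Fermat} shows that our bound is optimal. Subsections \ref{ss-flag} and \ref{ss-cut} show that its divisorial form fails in general.

\subsection{Fermat complete intersections of mixed degrees}\label{ss-Fermat}

The following varieties are variants of those in \cite[Section 3]{Sch10} and \cite[Section 9.1]{Tan21}, where all the equations have the same degree.

\begin{prop}\label{p-Fermat}
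Fix $n\ge1$ and $\gamma\ge\ell\ge1$. Set $r:=\gamma-\ell+1$ and $(e_1,\dots,e_r):=(\ell,1,\dots,1)$. Let $k:=\F_p(s_{ij})$ be a rational function field, and let $X\subset\PP^{n+r}_k$ be defined by
\[
f_i:=\sum_{j=0}^{n+r}s_{ij}x_j^{p^{e_i}}=0\qquad(1\le i\le r).
\]
Then $X$ is a regular variety of dimension $n$ with $H^0(X,\MO_X)=k$, and
\[
m_F(X/k)=\ell_F(X/k)=\ell,\qquad\gamma(X/k)=\epsilon(X/k)=\gamma.
\]
Moreover, $Y\simeq\PP^n_{\ok}$ and $f^*K_X-K_Y$ has degree $p^\ell-1+(p-1)(\gamma-\ell)$.
\end{prop}

\begin{proof}
We first allow arbitrary exponents $e_i\ge0$. The equations $f_i$ are linear in the $s_{ij}$ and define a vector bundle over $\PP^{n+r}_{\F_p}$. Our $X$ is the generic fibre of its projection to the space of coefficients. Hence $X$ is a regular variety of dimension $n$. As it is a complete intersection, $H^0(X,\MO_X)=k$.

The $p^{e_i}$-th roots of the $f_i$ define the linear subspace $Y\simeq\PP^n_{\ok}$. Thus $\epsilon(X/k)=\sum e_i$, and by adjunction $f^*K_X-K_Y$ has degree $\sum(p^{e_i}-1)$.

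Over $k^{1/p^e}$, take the $p^{\min\{e,e_i\}}$-th root of each $f_i$. The roots with $e_i\le e$ define a linear subspace, and the others have further independent variables as coefficients. By the same argument as above, they define a regular variety, which is therefore $(X\times_kk^{1/p^e})_{\red}$. It is geometrically reduced if and only if its degree is one, that is, if and only if $e\ge\max e_i$, and then it is smooth. So $m_F=\ell_F=\max e_i$.

If $e_i>0$, adjoin the $p$-th roots of the coefficients of $f_i$. The reduced base change is a variety of the same form, with $e_i$ lowered by one. Its degree is smaller, so the base change itself is non-reduced. Repeating this, we get $\gamma(X/k)\ge\sum e_i$.

For the exponents in the statement, $\sum e_i=\gamma$ and $\sum(p^{e_i}-1)=p^\ell-1+(p-1)(\gamma-\ell)$. Theorem \ref{i-degree}(1) now gives $\gamma(X/k)\le\gamma$.
\end{proof}

This proves Theorem \ref{i-degree}(2). For these varieties, $C_i$ must have degree exactly $p^{i-1}$ for $i\le\ell$ and degree one for $i>\ell$. Hence neither the multiplicities nor the number of divisors in Theorem \ref{i-main} can be increased.

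\begin{ex}\label{e-hyper}
For odd $p$, the bound is also attained by geometrically integral curves. With $e_1,\dots,e_r$ as in Proposition \ref{p-Fermat}, let $X$ be the regular projective model of
\[
y^2=\prod_{i=1}^r(x^{p^{e_i}}-s_i)
\]
over $k:=\F_p(s_1,\dots,s_r)$. The right hand side is square free over $k$, and $Y$ is given by $y^2=\prod(x-s_i^{1/p^{e_i}})$. Hence $2g_X-2g_Y=\sum(p^{e_i}-1)$. If $e_i>0$, then adjoining $s_i^{1/p}$ and normalising lowers $e_i$ by one, and so lowers the genus. As above, we obtain $\ell_F(X/k)=\ell$ and $\gamma(X/k)=\gamma$.
\end{ex}

\subsection{Varieties of unseparated flags}\label{ss-flag}

We use varieties of unseparated flags, which were studied in \cite{HL93}. For a subbundle $T$ of a trivial bundle, let $T^{(p)}$ denote its Frobenius pullback, regarded as a subbundle of the same trivial bundle. Let $Z_r$ be the scheme over $\F:=\overline{\F}_p$ that parametrises sequences $(T_1,\dots,T_r)$ of subbundles of $\MO^{\oplus(r+1)}$ with
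\[
\rank T_i=i,\qquad T_i\subset T_{i+1}^{(p)},
\]
where $T_0:=0$ and $T_{r+1}:=\MO^{\oplus(r+1)}$. Set $h_i:=-c_1(T_i)$.

\begin{lem}\label{l-flag}
The following hold over any algebraically closed extension of $\F$.
\begin{enumerate}
\item $Z_r$ is a smooth projective variety and $h_1,\dots,h_r$ is a basis of its Picard group.
\item $-K_{Z_r}\sim\sum_{i=1}^r(i+1-(i-1)p)h_i$.
\item If $\sum a_ih_i$ is the class of an effective divisor, then $a_i\ge0$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choosing $T_r,T_{r-1},\dots,T_1$ in turn exhibits $Z_r$ as a tower of projective bundles. At the stage where $T_i$ is chosen, the tautological quotient $T_{i+1}^{(p)}/T_i$ has class $h_i-ph_{i+1}$. The relative tangent bundle is $T_i^\vee\otimes(T_{i+1}^{(p)}/T_i)$, whose first Chern class is $(i+1)h_i-iph_{i+1}$. This gives (1) and (2).

Starting from any closed point, vary $T_i$ subject to $T_{i-1}\subset T_i^{(p)}$ and $T_i\subset T_{i+1}^{(p)}$, keeping the other subspaces fixed. We obtain a curve $\Gamma$, which is a line in the $i$-th Grassmannian, with $h_j\cdot\Gamma=\delta_{ij}$. Such curves cover $Z_r$, so (3) holds.
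\end{proof}

\begin{prop}\label{p-flag}
Fix $\ell\ge1$. Let $X$ be the generic fibre of the morphism $\pi:Z_{\ell+1}\to\PP^{\ell+1}_\F$ given by $T_1$, and set $k:=\F(s_1,\dots,s_{\ell+1})=K(\PP^{\ell+1}_\F)$. Then the following hold.
\begin{enumerate}
\item[(a)] $X$ is a regular projective variety with $H^0(X,\MO_X)=k$, and $(X\times_kk^{1/p^\ell})_{\red}$ is smooth over $k^{1/p^\ell}$.
\item[(b)] There are sections $x_0,\dots,x_{\ell+1}$ of an invertible sheaf on $X$ whose pullbacks to $Y$ satisfy, up to a scalar, exactly one $\ok$-linear relation, namely $x_0+\sum_{j\ge1}s_j^{1/p^\ell}x_j=0$.
\item[(c)] Every member of $|f^*K_X-K_Y|$ has all its coefficients at most $p-1$.
\end{enumerate}
\end{prop}

\begin{proof}
The fibres of the last projective bundle in the tower are mapped by $\pi$ isomorphically onto the lines $\PP(T_2^{(p)})$, and every line in $\PP^{\ell+1}_\F$ arises in this way. In particular $\pi$ is surjective, and $X$ is a regular projective variety.

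Let $\Lambda_i\subset\ok^{\ell+2}$ be the line spanned by $(1,s_1^{1/p^i},\dots,s_{\ell+1}^{1/p^i})$, so that $\Lambda_{i+1}^{(p)}=\Lambda_i$. A $\ok$-point of $X$ has $T_1=\Lambda_0$, and by induction $\Lambda_i\subset T_{i+1}$. Hence $T_{i+1}=\Lambda_i\oplus T'_i$ for a unique subspace $T'_i\subset0\oplus\ok^{\ell+1}$, and $T'_i\subset(T'_{i+1})^{(p)}$. It follows that
\[
(T'_1,\dots,T'_\ell)\mapsto(\Lambda_0,\Lambda_1\oplus T'_1,\dots,\Lambda_\ell\oplus T'_\ell)
\]
defines a surjective closed immersion
\[
Z_\ell\times_\F k^{1/p^\ell}\to X\times_kk^{1/p^\ell}.
\]
Thus $(X\times_kk^{1/p^\ell})_{\red}$ is smooth and $Y=Z_\ell\times_\F\ok$.

Since $X$ is geometrically irreducible, the field $H^0(X,\MO_X)$ is purely inseparable over $k$. If it is not $k$, it contains $c^{1/p}$ for some $c\in k\setminus k^p$, and then $\pi^*dc=0$ on $Z_{\ell+1}$. By the first paragraph, $dc$ restricts to zero on every line meeting the domain of $c$. So $dc=0$, which contradicts $c\notin k^p$. This completes the proof of (a).

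For (b), take the coordinates $x_j$ of the hyperplane $T_{\ell+1}$. The stated relation expresses $\Lambda_\ell\subset T_{\ell+1}$. On $Y$, the sections $x_1,\dots,x_{\ell+1}$ are the coordinates of the hyperplane $T'_\ell$, so they are linearly independent.

For (c), set $h'_i:=-c_1(T'_i)$. On $Y$, the class $h_1$ pulls back to zero and $h_{i+1}$ pulls back to $h'_i$. Since $K_X\sim K_{Z_{\ell+1}}|_X$, Lemma \ref{l-flag}(2) gives
\begin{align*}
f^*K_X-K_Y&\sim-\sum_{i=1}^\ell(i+2-ip)h'_i+\sum_{i=1}^\ell(i+1-(i-1)p)h'_i\\
&=(p-1)\sum_{i=1}^\ell h'_i .
\end{align*}
Suppose that a member of this class contains $bD$ for a prime divisor $D\sim\sum a_ih'_i$. By Lemma \ref{l-flag}(3), we have $0\le ba_i\le p-1$ for all $i$. Some $a_i$ is nonzero, so $b\le p-1$.
\end{proof}

\begin{rem}\label{r-Stohr}
Let $\ell=2$. Then $(X\times_kk^{1/p})_{\red}$ is the generic fibre of the projection to $\Lambda$ from the smooth variety of flags $\Lambda\subset T_2\subset T_3^{(p)}$, where $\Lambda$ has rank one. By the calculation in Lemma \ref{l-flag}, its anti-canonical class pulls back to $2h'_1+(4-2p)h'_2$. Therefore the first and second Frobenius base changes contribute $(p-1)h'_1$ and $(p-1)h'_2$ to $f^*K_X-K_Y$. The analogue of St\"ohr's inequality would say that $(p-1)(h'_1-ph'_2)$ is effective, which is false by Lemma \ref{l-flag}(3).
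\end{rem}

\subsection{Hypersurface sections}\label{ss-cut}

To lower the dimension, we need a Bertini theorem that applies to all members of a linear system at once.

\begin{lem}\label{l-Bertini}
Let $Z$ be a smooth projective variety of dimension $N\ge3$ over an algebraically closed field, and let $A$ be very ample. Let $\Delta$ be a divisor such that every member of $|\Delta|$ has coefficients at most $p-1$. Then, for $a\gg0$ and general $S\in|aA|$, the complete linear system of $\Delta|_S$ has the same property.
\end{lem}

\begin{proof}
For $a\gg0$, Serre duality and Serre vanishing give $H^0(Z,\Delta)\simeq H^0(S,\Delta|_S)$. So it suffices to show that $G_{\red}|_S$ is reduced for every $G\in|\Delta|$.

The divisors $G_{\red}$ have bounded degree. Hence they occur in a family $(G_t)_{t\in B}$ of reduced divisors, with $B$ of finite type. Set $r:=\dim B+1$ and take $a\ge2r-1$. Then $W:=H^0(Z,aA)$ surjects onto $\bigoplus_{j=1}^r\MO_Z(aA)\otimes\MO_Z/\m_{z_j}^2$ for any distinct closed points $z_1,\dots,z_r$.

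Call $z\in G_t$ \emph{bad} for $w\in W$ if $w(z)=0$ and either $G_t$ is singular at $z$ or $w|_{G_t}$ vanishes to order at least two at $z$. A smooth point of $G_t$ moves in dimension $N-1$ and imposes $N$ conditions on $w$. A singular point moves in dimension at most $N-2$ and imposes one condition. The conditions at $r$ distinct points are independent. So the set of tuples $(w,t,z_1,\dots,z_r)$, where the $z_j\in G_t$ are distinct and bad for $w$, has dimension at most
\[
\dim W+\dim B+r(N-3)<\dim W+r(N-2).
\]
Thus, for general $w$ and every $t$, the bad locus has dimension less than $N-2$. For $S=\{w=0\}$, this means that $G_t|_S$ is a generically smooth divisor on $S$, hence a reduced one.
\end{proof}

\begin{thm}\label{t-counter}
For every prime $p$ and all $n\ge2$ and $\ell\ge1$, there is a variety $X$ of dimension $n$ that satisfies (a)--(c) of Proposition \ref{p-flag}. For such a variety, $Y$ is smooth and $m_F(X/k)=\ell_F(X/k)=\ell$.
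\end{thm}

\begin{proof}
Properties (a)--(c) are preserved by taking the product with a projective space. It therefore suffices to lower the dimension by one when $\dim X\ge3$.

Embed $X$ in a projective space over $k$. By (a), $Y=(X\times_k\ok)_{\red}$ is a smooth closed subvariety of the same projective space over $\ok$. Let $w$ be a general form of degree $a\gg0$ with coefficients in $k$, and let $X'\subset X$ and $Y'\subset Y$ be its zero schemes. As $k$ is infinite, we may assume that $Y'$ is smooth and irreducible and satisfies the conclusion of Lemma \ref{l-Bertini} for $\Delta:=f^*K_X-K_Y$.

At a closed point $y\in Y'$, a local equation of $w$ does not lie in $\m_y^2$. Hence it does not lie in $\m_x^2$, where $x:=f(y)$. So $X'$ is regular. We have $H^0(X',\MO_{X'})=k$ because $H^1(X,\MO_X(-a))=0$. The smooth variety $Y'=(X'\times_k\ok)_{\red}$ is defined over $k^{1/p^\ell}$. Thus $X'$ satisfies (a).

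It satisfies (b), since the restriction of sections of a fixed invertible sheaf from $Y$ to $Y'$ is injective for $a\gg0$. It satisfies (c), since adjunction gives $f^*K_{X'}-K_{Y'}\sim\Delta|_{Y'}$.

It remains to compute the invariants of a variety satisfying (a)--(c). By (a), $Y$ is smooth and $\ell_F(X/k)\le\ell$. If $(X\times_kk^{1/p^e})_{\red}$ is geometrically reduced, then $Y$ is its base change. The relation in (b) then has coefficients in $k^{1/p^e}$, which forces $e\ge\ell$. Hence $\ell\le m_F(X/k)\le\ell_F(X/k)\le\ell$.
\end{proof}

This proves Theorem \ref{i-divisor}(2).

\section{Curves and del Pezzo surfaces}

\subsection{Genus change}

\begin{proof}[Proof of Corollary \ref{i-genus}]
Set $\epsilon:=\epsilon(X/k)$. By \cite[Theorem 10.1]{Tan21},
\[
\frac{2g_X-2}{p^{\epsilon}}=2g_Y-2+\deg(f^*K_X-K_Y).
\]
Thus (1) follows from Theorem \ref{i-degree}(1). In particular,
\begin{equation}\label{e-genus}
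2g_X-2\ge p^\epsilon(p^\ell-3).
\end{equation}
If $g_X\ge1$, this implies $p^\ell-3\le2g_X-2$, which is (3).

For (2), we may assume that $q\ge3$. Each of the first $m_F(X/k)$ successive Frobenius base changes is non-reduced, and so strictly lowers $\epsilon$ \cite[Propositions 2.10 and 7.8]{Tan21}. Hence $p^\epsilon\ge q$. As $p^\ell\ge q$, the inequality (\ref{e-genus}) gives $2g_X-2\ge q(q-3)$, as required.
\end{proof}

\begin{rem}
The curves of Proposition \ref{p-Fermat} give equality in (1), and also in (2) when $\gamma=\ell$. Example \ref{e-hyper} with $\gamma=\ell$ gives equality in (3).
\end{rem}

\subsection{Del Pezzo surfaces}

We use the following vanishing theorem \cite[Theorem 1.6]{Ter99}. If $Z$ is a smooth projective surface of Kodaira dimension $-\infty$ over an algebraically closed field, and $H$ is a nef and big Cartier divisor, then $H^i(Z,K_Z+H)=0$ for $i>0$.

\begin{proof}[Proof of Corollary \ref{i-dP}]
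Suppose that $\ell_F(X/k)\ge2$. By Theorem \ref{i-main}, there are an effective Weil divisor $\Delta$ and a smooth point $P$ of $Y$ with
\[
K_Y+\Delta\sim f^*K_X,\qquad\mult_P\Delta\ge p^2-1\ge3.
\]
Let $\mu:Z\to Y$ be the minimal resolution, and set $H:=-\mu^*f^*K_X$, which is nef and big. Write $K_Z+\Delta_Z=\mu^*(K_Y+\Delta)\sim-H$. The divisor $\Delta_Z$ has integral coefficients, and it is effective by the negativity lemma.

Since $K_Z\cdot H<0$, the surface $Z$ has Kodaira dimension $-\infty$. We have $H^0(Z,K_Z+H)=H^0(Z,-\Delta_Z)=0$, so the vanishing theorem gives $\chi(Z,K_Z+H)=0$. By the Riemann--Roch theorem,
\[
0<\Delta_Z\cdot H=2\chi(Z,\MO_Z)=2-2h^1(Z,\MO_Z).
\]
Hence $H^1(Z,\MO_Z)=0$ and $\Delta_Z\cdot H=2$. As $-f^*K_X$ is ample and Cartier, $\Delta$ has at most two components, counted with multiplicity.

Let $\Gamma$ be a component of $\Delta_Z$. Since $(K_Z+\Gamma)\cdot H<0$, we have $H^2(Z,-\Gamma)=0$ by Serre duality. So $H^1(\Gamma,\MO_\Gamma)=0$ and $\Gamma$ is smooth. As $\mu$ is an isomorphism over $P$, we get $\mult_P\Delta\le2$, a contradiction. Thus $\ell_F(X/k)\le1$.

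Now assume that $X$ has canonical singularities. Then $Y$ is rational \cite[Theorem 3.3]{BT22}, and so $f^*N\sim0$. Apply \cite[Theorem 5.9]{Tan21} over the separable closure of $k$. Since $\ell_F(X/k)\le1$, it shows that the absolute Frobenius morphism of $X\times_k\ok$ factors through $Y\to X\times_k\ok$. Hence $pN$ is trivial on $X\times_k\ok$, and therefore on $X$.
\end{proof}

\end{document}
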